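\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\HH}{\mathfrak H}
\newcommand{\I}{\mathcal I}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\varepsilon}
\newcommand{\br}{\pmb r}
\newcommand{\bv}{\pmb v}
\newcommand{\bxi}{\pmb\xi}
\newcommand{\bzeta}{\pmb\zeta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Spatial averages of the rough PAM: a short proof]{A short proof of the functional central limit theorem for the parabolic Anderson model with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nualart, Song and Zheng proved a functional central limit theorem for spatial averages of the parabolic Anderson model when the noise is correlated in time and rough in space. We give a short proof of their theorem under both of their sets of hypotheses. It rests on one $L^2$ bound for the chaos kernels. This bound gives tightness in a few lines, reduces the covariance formula to monotone convergence, and permits a frequency cutoff after which asymptotic normality follows from a volume estimate.
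\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be the mild Skorohod solution on $\R_+\times\R$ of the parabolic Anderson model
\begin{equation}\label{PAM}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\diamond\dot W,\qquad u(0,\cdot)\equiv1.
\end{equation}
The noise $\dot W$ is centered and Gaussian, with covariance $\gamma_0(t-s)\gamma(x-y)$. The distribution $\gamma$ has spectral measure $\mu(d\xi)=\varphi(\xi)d\xi$, where $\varphi$ is even and nonnegative. We work under either of the two hypotheses of \cite{NSZ}.

\smallskip
{\bf (H1)} The function $\gamma_0$ is nonnegative, nonnegative-definite and locally integrable. The density $\varphi$ is continuous at $0$, vanishes there, and satisfies, for some $\kappa_0\in(0,\infty)$,
\begin{gather}
\int_\R\frac{\varphi(x)^2}{1+x^2}\,dx<\infty,\tag{D}\label{D}\\
\varphi(x+y)\le\kappa_0\big[\varphi(x)+\varphi(y)\big]\qquad(x,y\in\R).\tag{C}\label{C}
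\end{gather}

{\bf (H2)} $\gamma_0(t)=|t|^{2H_0-2}$ and $\varphi(x)=|x|^{1-2H_1}$, where $0<H_1<\frac12<H_0<1$ and $H_0+H_1>\frac34$.

\smallskip
Put
\[
A_t(R)=\int_{-R}^R\big[u(t,x)-1\big]dx,\qquad X_R(t)=\frac{A_t(R)}{\sqrt R},\qquad \mathfrak g(x)=e^x-x-1.
\]
Our aim is a new proof of the following result \cite[Theorem 1.1]{NSZ}.

\begin{theorem}\label{main}
Assume {\bf (H1)} or {\bf (H2)}. As $R\to\infty$, the process $X_R$ converges in law in $C(\R_+;\R)$ to a centered Gaussian process $\mathcal G$ with covariance
\[
\E[\mathcal G_t\mathcal G_s]=\Sigma(t,s):=2\int_\R\E\big[\mathfrak g\big(\I_{t,s}(z)\big)\big]dz,
\]
where $\I_{t,s}(z)$ is constructed in Proposition {\rm\ref{prop:I}} below.
\end{theorem}

Central limit theorems of this kind for the stochastic heat equation go back to Huang, Nualart and Viitasaari \cite{HNV}, who treated space-time white noise. For that noise, Li and Milesis \cite{LM} have recently given an approach by spatial localization. Temporal correlation removes the martingale structure, and Nualart and Zheng \cite{NZ} turned to chaos expansions for this reason. The proof in \cite{NSZ} extends their method to rough noise. It derives a Feynman--Kac formula from a regularized equation, estimates the contractions of the full kernels through products of four Bessel functions, and proves tightness in four cases, usually treating {\bf (H1)} and {\bf (H2)} separately. Later, Nualart, Xia and Zheng \cite{NXZ} obtained the rate $R^{-1/2}$ in total variation at a fixed time under {\bf (H2)}, by a second-order Poincar\'e inequality. They take the order of the variance from \cite{NSZ} and do not cover {\bf (H1)}.

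Our starting point is that, in Fourier variables, $t$, $x$ and $R$ enter each chaos kernel through a single factor $\psi$, which depends only on the latest time and the total frequency. Lemma \ref{key} bounds the $p$th chaos by $c_p\|\psi\|_*$, where $\|\cdot\|_*$ is a weighted $L^2$ norm in these two variables and $c_p^{1/p}\to0$. Each step of the proof is then a choice of $\psi$, and the two hypotheses no longer need to be distinguished. The first step identifies the covariance.

\begin{proposition}\label{prop:cov}
For all $t,s\ge0$, $\Sigma(t,s)$ is finite and $\E[X_R(t)X_R(s)]\to\Sigma(t,s)$ as $R\to\infty$.
\end{proposition}

Since $\mathfrak g\ge0$, this will follow by monotone convergence from the next statement, which we prove by comparing moments. Let $B^1,B^2$ be independent standard Brownian motions, and for $\e>0$ set
\[
\I_{t,s,\e}(z)=\int_0^t\!\int_0^s dr\,dv\,\gamma_0(r-v)\int_\R\mu(d\xi)\,e^{-\e\xi^2}e^{-\ii(B^1_{t-r}-B^2_{s-v}+z)\xi}.
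\]

\begin{proposition}\label{prop:I}
As $\e\downarrow0$, $\I_{t,s,\e}(z)$ converges in every $L^k(\Omega)$, $1\le k<\infty$, to a random variable $\I_{t,s}(z)$, and $\sup_{\e,z}\E\exp(a|\I_{t,s,\e}(z)|)<\infty$ for all $a>0$. If $\bar u(t,x)$ denotes the projection of $u(t,x)$ on the chaoses of order at least two, then
\begin{equation}\label{twopoint}
\E\big[\bar u(t,x)\bar u(s,y)\big]=\E\big[\mathfrak g\big(\I_{t,s}(x-y)\big)\big].
\end{equation}
\end{proposition}

The second step is asymptotic normality. Lemma \ref{key} allows us to replace the kernels by ones of size $O(\sqrt R)$ supported in a bounded slab of width $O(1/R)$. Their contractions are then bounded functions supported on sets of measure $O(1/R)$, so the fourth moment theorem of \cite{NP,PT} applies. We use it in the following form, which is the case of finite sums in \cite[Theorem 6.3.1]{book}. The notation is recalled in Section \ref{sec:prelim}.

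\begin{theorem}\label{FMT}
Fix $N\ge1$ and let $g_{p,n}\in\HH^{\odot p}$ for $1\le p\le N$ and $n\ge1$. Suppose that, as $n\to\infty$, $p!\|g_{p,n}\|^2_{\HH^{\otimes p}}\to\sigma_p^2<\infty$ for each $p$, and $\|g_{p,n}\otimes_m g_{p,n}\|_{\HH^{\otimes(2p-2m)}}\to0$ for $1\le m<p$. Then $\sum_{p\le N}I_p(g_{p,n})$ converges in law to a centered normal variable with variance $\sum_{p\le N}\sigma_p^2$.
\end{theorem}

The last step, tightness, follows from Lemma \ref{key} and hypercontractivity.

No result of \cite{NSZ} is assumed, but several ingredients come from there and from \cite{NZ}: the embedding in the time variables, the use of partial sums of frequencies, the treatment of the first chaos, the link between chaos covariances and moments of $\I_{t,s}$, and the use of hypercontractivity for tightness. The positivity of $\mathfrak g$ was used in \cite{NXZ} to show that the limit is nondegenerate. Working with truncated spectral kernels is in the spirit of Maruyama \cite{Mar} and Chambers and Slud \cite{CS}; see \cite{BBL} for the fourth moment theorem in the spectral domain. The Peetre-type inequality and the exponential weight in the proof of Lemma \ref{key} are familiar devices. We do not reprove the Feynman--Kac formula of \cite{NSZ} for moments of order three and higher, since Theorem \ref{main} does not involve it.

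Section \ref{sec:prelim} collects the background. Section \ref{sec:cov} contains Lemma \ref{key} and the proof of Proposition \ref{prop:cov}. Sections \ref{sec:fdd} and \ref{sec:tight} treat the finite-dimensional distributions and tightness. Section \ref{sec:I} derives Proposition \ref{prop:I} from Lemma \ref{key} alone.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix an arbitrary $T>0$, take all times in $[0,T]$, and assume $R\ge1$. Unless stated otherwise, $C$ denotes a constant depending only on $T$ and the noise. We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$. For vectors $\br=(r_j)$ and $\bxi=(\xi_j)$ we put $\gamma_0(\br)=\prod_j\gamma_0(r_j)$, $\mu(d\bxi)=\prod_j\mu(d\xi_j)$ and $\tau(\bxi)=\sum_j\xi_j$.

Under {\bf (H2)}, condition \eqref{C} holds with $\kappa_0=1$. In both cases $\varphi$ is locally bounded, because it is bounded near $0$ and $\varphi(2x)\le2\kappa_0\varphi(x)$. In both cases we also have
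\begin{equation}\label{dalang}
\int_\R\frac{1+\varphi(\eta)}{1+\eta^2}\,d\eta<\infty.
\end{equation}

\subsection{Wiener chaos expansion}
The noise is an isonormal Gaussian process over the completion $\HH$ of $C_c^\infty(\R_+\times\R)$ for the inner product \eqref{inner} below, with $p=1$. We always represent an element of $\HH^{\otimes p}$ by its Fourier transform in the space variables. Kernels therefore satisfy $g(\br;-\bxi)=\overline{g(\br;\bxi)}$, and
\begin{equation}\label{inner}
\langle f,g\rangle_{\HH^{\otimes p}}=\int d\br\,d\bv\,\gamma_0(\br-\bv)\int\mu(d\bxi)\,f(\br;\bxi)\,\overline{g(\bv;\bxi)}.
\end{equation}
For $g$ in the symmetric subspace $\HH^{\odot p}$ and $1\le m<p$, the $m$th contraction is
\begin{equation}\label{contr}
(g\otimes_m g)(\br,\br';\bxi,\bxi')=\int d\bv\,d\bv'\,\gamma_0(\bv-\bv')\int_{\R^m}\mu(d\bzeta)\,g(\br,\bv;\bxi,\bzeta)\,g(\br',\bv';\bxi',-\bzeta).
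\end{equation}
Multiple integrals $I_p$ of different orders are orthogonal. For $f,g\in\HH^{\odot p}$, the isometry and hypercontractivity \cite[Corollary 2.8.14]{book} give
\begin{equation}\label{hyper}
\E[I_p(f)I_p(g)]=p!\langle f,g\rangle_{\HH^{\otimes p}},\qquad \|I_p(g)\|_4\le3^{p/2}\|I_p(g)\|_2.
\end{equation}

\subsection{Mild solution}
The unique mild solution of \eqref{PAM} is $u(t,x)=1+\sum_{p\ge1}I_p(f_{t,x,p})$, where
\begin{equation}\label{kernel}
f_{t,x,p}(\br;\bxi)=\frac1{p!}\1_{[0,t]^p}(\br)\,\E\exp\Big(-\ii\sum_{j=1}^p\xi_j(x+B_{t-r_j})\Big)
\end{equation}
and $B$ is a standard Brownian motion; see \cite[Section 4.1]{HN} and \cite{HLN,SSX}. This is the Fourier transform of the usual product of heat kernels. The convergence of the series will also follow from Lemma \ref{key}.

Given a function $\psi$ on $[0,T]\times\R$, let $K_p\psi$ be the kernel that is symmetric in the pairs $(r_j,\xi_j)$ and satisfies, for $r_1<\dots<r_p$,
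\begin{equation}\label{K}
K_p\psi(\br;\bxi)=\frac1{p!}\,\psi(r_p,\eta_p)\prod_{j<p}e^{-(r_{j+1}-r_j)\eta_j^2/2},\qquad \eta_j=\xi_1+\dots+\xi_j.
\end{equation}
By independence of the increments of $B$,
\begin{equation}\label{h}
f_{t,x,p}=K_p\big(e^{-\ii x\eta}h_t\big),\qquad\text{where }h_t(r,\eta)=\1_{\{r<t\}}e^{-(t-r)\eta^2/2}.
\end{equation}

\subsection{Embedding in the time variables}
Set $q=2$ under {\bf (H1)} and $q=1/H_0$ under {\bf (H2)}, so that $1<q\le2$. For nonnegative functions $a,b$ on $[0,T]$,
\[
\int_{[0,T]^2}\gamma_0(r-v)a(r)b(v)\,dr\,dv\le C\|a\|_{L^q}\|b\|_{L^q}.
\]
This is Young's inequality in the first case and the Hardy--Littlewood--Sobolev inequality in the second (see \cite{MMV}). Applying it to one pair of variables at a time gives the same inequality on $[0,T]^p$ with constant $C^p$. Together with the Cauchy--Schwarz inequality in $\bxi$, this yields
\begin{equation}\label{embed}
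\|g\|^2_{\HH^{\otimes p}}\le C^p\bigg[\int_{[0,T]^p}d\br\,\Big(\int_{\R^p}|g(\br;\bxi)|^2\mu(d\bxi)\Big)^{q/2}\bigg]^{2/q}.
\end{equation}
By density, every measurable $g$ with $g(\br;-\bxi)=\overline{g(\br;\bxi)}$ and finite right-hand side defines an element of $\HH^{\otimes p}$. For such kernels \eqref{inner} converges absolutely and \eqref{contr} remains valid.

\section{Limiting covariance structure}\label{sec:cov}

Let $\mathcal E$ be the real Hilbert space of functions $\psi$ on $[0,T]\times\R$ such that $\psi(r,-\eta)=\overline{\psi(r,\eta)}$ and
\[
\|\psi\|_*^2:=\int_0^T\!\int_\R|\psi(r,\eta)|^2\big(1+\varphi(\eta)\big)\,d\eta\,dr<\infty.
\]
Define $K_{p,N}\psi$ like $K_p\psi$, with the extra factor $\prod_{j<p}\1_{\{|\eta_j|\le N\}}$ in \eqref{K}.

\begin{lemma}\label{key}
There are finite constants $0\le c_{p,N}\le c_p$ such that, for all $\psi\in\mathcal E$,
\[
\|I_p(K_p\psi)\|_2\le c_p\|\psi\|_*,\qquad \|I_p(K_p\psi-K_{p,N}\psi)\|_2\le c_{p,N}\|\psi\|_*.
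\]
Moreover, $c_p^{1/p}\to0$ as $p\to\infty$, and $c_{p,N}\to0$ as $N\to\infty$ for each $p$.
\end{lemma}

\begin{proof}
For $p=1$, use \eqref{embed} and H\"older's inequality, and take $c_{1,N}=0$. Let $p\ge2$.

\smallskip\noindent
{\bf Step 1: Separating the frequencies.}
Let $\lambda\in[1,p]$, to be chosen below, and put $\rho=(\lambda+\varphi)/\sqrt\lambda$. Then $\varphi(x)+\varphi(y)\le\rho(x)\rho(y)$, so \eqref{C} gives $\varphi(x-y)\le\kappa_0\rho(x)\rho(y)$. With $\eta_0=0$ we have $\rho(\eta_0)\rho(\eta_p)=\lambda+\varphi(\eta_p)$, and hence
\begin{equation}\label{peetre}
\prod_{j=1}^p\varphi(\eta_j-\eta_{j-1})\le\kappa_0^p\,\lambda\,\big(1+\varphi(\eta_p)\big)\prod_{j<p}\rho(\eta_j)^2.
\end{equation}
For a Borel set $U=-U$ in $\R^{p-1}$, let $g$ be defined by \eqref{K} with the extra factor $\1_U(\eta_1,\dots,\eta_{p-1})$. In \eqref{embed}, the integral over $[0,T]^p$ is $p!$ times the integral over $\{r_1<\dots<r_p\}$. On this set we use the variables $\eta_1,\dots,\eta_p$, $r_p$ and $w_j=r_{j+1}-r_j$, $j<p$. The vector $\pmb w$ lies in $S=\{\pmb w\in\R_+^{p-1}:\sum_jw_j\le T\}$. By \eqref{peetre}, and by H\"older's inequality in $r_p\in[0,T]$, we obtain $p!\|g\|^2_{\HH^{\otimes p}}\le c_p(U)^2\|\psi\|_*^2$, where
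\[
c_p(U)^2=C^p\lambda\,(p!)^{2/q-1}\bigg[\int_S d\pmb w\,\Big(\int_U\prod_{j<p}e^{-w_j\eta_j^2}\rho(\eta_j)^2\,d\eta_j\Big)^{q/2}\bigg]^{2/q}.
\]
Take $c_p=c_p(\R^{p-1})$ and $c_{p,N}=c_p(\R^{p-1}\setminus[-N,N]^{p-1})$. Once $c_p$ is known to be finite, dominated convergence gives $c_{p,N}\to0$.

\smallskip\noindent
{\bf Step 2: The size of $c_p$.}
Let $k(w)=\int_\R e^{-w\eta^2}\rho(\eta)^2d\eta$. Since $\1_S(\pmb w)\le e^{pT}\prod_{j<p}e^{-pw_j}$ and $p!\le p^{p-1}$,
\[
c_p^2\le C^p\lambda\,\theta_p^{\,p-1},\qquad
\theta_p:=p^{2/q-1}\Big[\int_0^\infty e^{-pw}k(w)^{q/2}dw\Big]^{2/q}=\frac1p\Big[\int_0^\infty e^{-w}k(w/p)^{q/2}dw\Big]^{2/q}.
\]
As $\lambda\le p$, it suffices to show that $\theta_p$ is finite and tends to $0$.

Under {\bf (H1)}, choose $\lambda=1$. Since $q=2$, condition \eqref{D} and dominated convergence give
\[
\theta_p=\int_\R\frac{(1+\varphi(\eta))^2}{p+\eta^2}\,d\eta\longrightarrow0.
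\]
Under {\bf (H2)}, choose $\lambda=\varphi(\sqrt p)=p^{1/2-H_1}$. Replacing $\eta$ by $\sqrt p\,\eta$, we find
\[
k(w/p)=p^{1-H_1}\int_\R e^{-w\eta^2}\big(1+|\eta|^{1-2H_1}\big)^2d\eta\le Cp^{1-H_1}\big(w^{-1/2}+w^{-(3/2-2H_1)}\big).
\]
Both $\frac12$ and $\frac32-2H_1$ are smaller than $2/q=2H_0$, the latter because $H_0+H_1>\frac34$. Hence $\theta_p\le Cp^{-H_1}$.
\end{proof}

Since $\int_0^Th_t(r,\eta)^2dr\le T\wedge\eta^{-2}$, \eqref{dalang} gives $\|h_t\|_*\le C$. The map $x\mapsto e^{-\ii x\eta}h_t$ is continuous with values in $\mathcal E$, and $\sum_pI_pK_p$ is a bounded operator from $\mathcal E$ to $L^2(\Omega)$. We may therefore integrate in $x$ and deduce from \eqref{h} that
\begin{equation}\label{X}
X_R(t)=\sum_{p\ge1}I_p\big(K_p(b_Rh_t)\big),\qquad b_R(\eta)=\frac1{\sqrt R}\int_{-R}^Re^{-\ii x\eta}dx=\frac{2\sin(R\eta)}{\sqrt R\,\eta}.
\end{equation}

\begin{lemma}\label{fejer}
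We have
\[
\sup_{R\ge1}\int_\R b_R^2(1+\varphi)\,d\eta<\infty,\qquad
\lim_{R\to\infty}\int_\R b_R^2\,\varphi\,d\eta=0,\qquad
\int_{|\eta|>N/R}b_R^2\,d\eta\le\frac8N.
\]
\end{lemma}

\begin{proof}
We have $\int_\R b_R^2\,d\eta=4\pi$ and $b_R(\eta)^2\le4/(R\eta^2)$. The latter gives the third assertion. For every $\delta>0$,
\[
\int_\R b_R^2\,\varphi\,d\eta\le4\pi\sup_{|\eta|\le\delta}\varphi(\eta)+\frac4R\int_{|\eta|>\delta}\frac{\varphi(\eta)}{\eta^2}\,d\eta.
\]
The first two assertions follow from \eqref{dalang} and the fact that $\varphi(\eta)\to0$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:cov}}]
By \eqref{X} and the two lemmas, $\sup_R\|X_R(t)\|_2<\infty$. By \eqref{embed}, the first chaos of $X_R(t)$ has variance at most $C\int_\R b_R^2\varphi\,d\eta$, which tends to $0$. By \eqref{twopoint}, the other chaoses contribute to $\E[X_R(t)X_R(s)]$ the amount
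\[
\frac1R\int_{[-R,R]^2}\E\big[\mathfrak g\big(\I_{t,s}(x-y)\big)\big]dx\,dy=\int_\R\Big(2-\frac{|z|}R\Big)_+\E\big[\mathfrak g\big(\I_{t,s}(z)\big)\big]dz.
\]
Since $\mathfrak g\ge0$, the right-hand side increases to $\Sigma(t,s)$. It is bounded in $R$, so $\Sigma(t,s)<\infty$.
\end{proof}

\section{Convergence of finite-dimensional distributions}\label{sec:fdd}

\begin{proposition}\label{prop:fdd}
Let $t_1,\dots,t_n\in[0,T]$, $\alpha_1,\dots,\alpha_n\in\R$ and $F_R=\sum_j\alpha_jX_R(t_j)$. Then
\[
\lim_{R\to\infty}\E\,e^{\ii F_R}=\exp\Big(-\frac12\sum_{j,l}\alpha_j\alpha_l\Sigma(t_j,t_l)\Big).
\]
\end{proposition}

\begin{proof}
{\bf Step 1: The cutoff.}
The function $h=\sum_j\alpha_jh_{t_j}$ is bounded, and $F_R=\sum_pI_p(K_p\psi_R)$ with $\psi_R=b_Rh$. For an integer $N\ge1$, put
\[
\psi_{R,N}=\psi_R\1_{\{|\eta|\le N/R\}},\qquad g_{p,R}=K_{p,N}\psi_{R,N},\qquad F_{R,N}=\sum_{p\le N}I_p(g_{p,R}).
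\]
Lemma \ref{key} gives
\[
\|F_R-F_{R,N}\|_2\le\Big(\sum_{p\ge1}c_p\Big)\|\psi_R-\psi_{R,N}\|_*+\Big(\sum_{p>N}c_p+\sum_{p\ge1}c_{p,N}\Big)\|\psi_R\|_*.
\]
By Lemma \ref{fejer}, $\sup_R\|\psi_R\|_*<\infty$ and $\limsup_R\|\psi_R-\psi_{R,N}\|_*^2\le8T\|h\|_\infty^2/N$. Also $\sum_pc_{p,N}\to0$, by dominated convergence. Thus
\begin{equation}\label{approx}
\lim_{N\to\infty}\limsup_{R\to\infty}\|F_R-F_{R,N}\|_2=0.
\end{equation}

\smallskip\noindent
{\bf Step 2: The contractions.}
Fix $1\le m<p\le N$. In this step $C$ may also depend on $N$ and $h$. For $r_1<\dots<r_p$, the kernel $g_{p,R}$ vanishes unless $|\eta_j|\le N$ for all $j$ and $|\eta_p|\le N/R$. Since $|b_R|\le2\sqrt R$,
\begin{equation}\label{slab}
|g_{p,R}(\br;\bxi)|\le C\sqrt R\;\1_{\{\max_j|\xi_j|\le2N\}}\,\1_{\{|\tau(\bxi)|\le N/R\}}.
\end{equation}
The right-hand side is symmetric in $\bxi$, so this holds for every ordering of the times. Because $\varphi$ is bounded on $[-2N,2N]$, for $1\le d\le2N$ and all $y\in\R$ we have
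\begin{equation}\label{volume}
\mu^{\otimes d}\big\{\bzeta\in[-2N,2N]^d:\ |\tau(\bzeta)+y|\le2N/R\big\}\le C/R.
\end{equation}
Insert \eqref{slab} in \eqref{contr}. The integrand is at most $CR\,\gamma_0(\bv-\bv')$, and it vanishes unless all frequencies lie in $[-2N,2N]$ and
\[
|\tau(\bxi)+\tau(\bzeta)|\le N/R,\qquad|\tau(\bxi')-\tau(\bzeta)|\le N/R.
\]
By the first constraint and \eqref{volume} with $d=m$, we get $|g_{p,R}\otimes_mg_{p,R}|\le C$. Adding the two constraints shows that the contraction vanishes unless $|\tau(\bxi)+\tau(\bxi')|\le2N/R$. Now \eqref{embed} and \eqref{volume} with $d=2p-2m$ give
\begin{equation}\label{small}
\|g_{p,R}\otimes_mg_{p,R}\|^2_{\HH^{\otimes(2p-2m)}}\le C/R.
\end{equation}

\smallskip\noindent
{\bf Step 3: Conclusion.}
For $F\in L^2(\Omega)$, let $\Lambda(F)=\E\,e^{\ii F}-\exp(-\|F\|_2^2/2)$. Note that $|\Lambda(F)-\Lambda(F')|\le2\|F-F'\|_2$. Fix $N$. The variances of $I_1(g_{1,R}),\dots,I_N(g_{N,R})$ are bounded in $R$, by Lemmas \ref{key} and \ref{fejer}. So every sequence $R\to\infty$ has a subsequence along which they all converge. Along that subsequence $\Lambda(F_{R,N})\to0$, by \eqref{small} and Theorem \ref{FMT}. Hence $\Lambda(F_{R,N})\to0$ as $R\to\infty$, and \eqref{approx} gives $\Lambda(F_R)\to0$. Finally, $\|F_R\|_2^2\to\sum_{j,l}\alpha_j\alpha_l\Sigma(t_j,t_l)$ by Proposition \ref{prop:cov}.
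\end{proof}

\section{Proof of tightness}\label{sec:tight}

\begin{proposition}\label{prop:tight}
For $0\le s\le t\le T$ and $R\ge1$, we have $\|X_R(t)-X_R(s)\|_4\le C(t-s)^{1/2}$.
\end{proposition}

\begin{proof}
Splitting the integral at $r=s$ and using $(1-e^{-x})^2\le x$ for $x\ge0$, we get, for every $\eta$,
\[
\int_0^T|h_t-h_s|^2(r,\eta)\,dr\le\big(1-e^{-(t-s)\eta^2/2}\big)^2\int_0^se^{-(s-r)\eta^2}dr+(t-s)\le\frac32(t-s).
\]
So $\|b_R(h_t-h_s)\|_*^2\le C(t-s)$ by Lemma \ref{fejer}. By \eqref{X}, \eqref{hyper} and Lemma \ref{key},
\[
\|X_R(t)-X_R(s)\|_4\le\sum_{p\ge1}3^{p/2}c_p\,\|b_R(h_t-h_s)\|_*\le C(t-s)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Since $X_R(0)=0$, Proposition \ref{prop:tight} and Kolmogorov's criterion show that the processes $X_R$ have continuous versions, whose laws are tight in $C([0,T];\R)$. As $T$ is arbitrary, they are tight in $C(\R_+;\R)$. By Proposition \ref{prop:fdd}, every limit point as $R\to\infty$ is centered Gaussian with covariance $\Sigma$.
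\end{proof}

\section{Proof of Proposition \ref{prop:I}}\label{sec:I}

Write $z=x-y$ and $\I_\e=\I_{t,s,\e}(z)$. This random variable is real because $\varphi$ is even, and its defining integral converges absolutely, with a deterministic bound. Fubini's theorem, the independence of $B^1$ and $B^2$, and \eqref{kernel} give, for $\e_1,\dots,\e_p>0$,
\[
\E\prod_{j=1}^p\I_{\e_j}=(p!)^2\int d\br\,d\bv\,\gamma_0(\br-\bv)\int\mu(d\bxi)\,e^{-\sum_j\e_j\xi_j^2}\,f_{t,x,p}(\br;\bxi)\,\overline{f_{s,y,p}(\bv;\bxi)}.
\]
Since $|f_{t,x,p}|=f_{t,0,p}$, the integrand is dominated by that of $\langle f_{t,0,p},f_{s,0,p}\rangle_{\HH^{\otimes p}}$. By \eqref{h} and Lemma \ref{key}, this inner product is at most $c_p^2\|h_t\|_*\|h_s\|_*/p!$. Consequently
\begin{equation}\label{moments}
\big|\E\,\I_\e^p\big|\le Cp!\,c_p^2,\qquad
\lim_{\e_1,\dots,\e_p\downarrow0}\E\prod_{j=1}^p\I_{\e_j}=(p!)^2\langle f_{t,x,p},f_{s,y,p}\rangle_{\HH^{\otimes p}}.
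\end{equation}
The limit with $p=2$ shows that $\I_\e$ is Cauchy in $L^2(\Omega)$ as $\e\downarrow0$. All even moments are bounded, so $\I_\e$ converges in every $L^k(\Omega)$, $k<\infty$, to a limit $\I=\I_{t,s}(z)$. For $a>0$,
\[
\E\,e^{a|\I_\e|}\le2\,\E\cosh(a\I_\e)\le2+C\sum_{n\ge1}a^{2n}c_{2n}^2<\infty,
\]
uniformly in $\e$ and $z$. The same bound holds for $\I$, by Fatou's lemma. We may therefore expand $\mathfrak g$ under the expectation, and \eqref{moments} gives
\[
\E\big[\mathfrak g(\I)\big]=\sum_{p\ge2}\frac{\E\,\I^p}{p!}=\sum_{p\ge2}p!\,\langle f_{t,x,p},f_{s,y,p}\rangle_{\HH^{\otimes p}}=\E\big[\bar u(t,x)\bar u(s,y)\big].
\]
This is \eqref{twopoint}. In particular, $z\mapsto\E[\mathfrak g(\I_{t,s}(z))]$ is continuous, so the integral defining $\Sigma(t,s)$ makes sense. \hfill$\square$

\end{document}
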